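\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{propA}{Proposition A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ov}{\overline}
\newcommand{\inp}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Subnormal quotients on the bidisc]{The subnormal quotients of\\ the Hardy module on the bidisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

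\begin{abstract}
We determine all submodules $\M$ of $H^2(\D^2)$ for which the quotient $H^2(\D^2)/\M$ is subnormal. No homogeneity, finite generation or boundary regularity is assumed. Every such nontrivial $\M$ consists of the functions vanishing at one point or on one rational curve. Besides the coordinate discs, two families of curves occur. The first consists of the M\"obius curves whose inversive distance lies in $\{\cos(\pi/N):N=2,3,\ldots\}\cup[1,\infty)$. The second is an exceptional family of bidegree $(1,2)$. In particular, the line $z_1-z_2=c$, $|c|<2$, carries a subnormal quotient exactly when $c=0$ or $|c|=2\sin(\pi/2N)$ for an integer $N\ge2$. The proof recovers the spectral measure one arc at a time, by means of a regularity theorem for a free boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Quotients of the Hardy module}

Quotient modules are the models for commuting contractions in the module approach to operator theory (see \cite{DP}). On the disc, Beurling's theorem lists them. On the bidisc there is no comparable list (see the survey \cite{Y}), and one tries instead to identify the quotients with a given operator-theoretic property. This paper does so for subnormality.

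We write $\D$ for the open unit disc, $\T$ for the unit circle, and $m$ for normalized Haar measure on $\T^2$. Reflection in $\T$ is denoted by $\xi^\dagger=1/\bar\xi$, and it acts coordinatewise on pairs. Set
\[
k_a(\xi)=(1-\bar a\xi)^{-1},\qquad \kappa_z(u)=k_{z_1}(u_1)k_{z_2}(u_2).
\]
For $z\in\D^2$, the function $\kappa_z$ is the reproducing kernel of $H^2(\D^2)$. We use the same formula for $z\notin\D^2$. The closure of the polynomials in $L^2(\mu)$ is denoted by $P^2(\mu)$.

A \emph{submodule} is a closed subspace $\M\subseteq H^2(\D^2)$ invariant under multiplication by $z_1$ and $z_2$. The \emph{quotient module} $H^2(\D^2)/\M$ is the space $\Q=\M^\perp$ with the compressions $T_1,T_2$ of these multiplications. It is \emph{subnormal} if $(T_1,T_2)$ extends to a commuting pair of normal operators. For $V\subseteq\D^2$, put
\[
\M_V=\{f\in H^2(\D^2):f|_V=0\}.
\]
The quotient by $\M_V$ is the Hilbert space of functions on $V$ whose kernel is the restriction of $\kappa$. Its subnormality is unaffected when $V$ is moved by an automorphism of $\D^2$, the interchange of coordinates included.

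The basic example is the diagonal, whose quotient is the Bergman module (see \cite{DM}). Restriction to the diagonal multiplies kernels, and Salinas \cite{Sa} asked whether a product of subnormal kernels is subnormal. Anand and Chavan \cite{AC} showed that it need not be, and Reza and Zhang \cite{RZ} did so with one factor equal to the Szeg\H o kernel. Motivated by this problem, Amritha, Bera, Chavan and Sequeira \cite{ABCS} studied quotients by a homogeneous polynomial $p$. They proved that, for nonconstant $p$, the quotient of $H^2(\D^2)$ is subnormal exactly when $\deg p=1$. These results rest on circular symmetry and the resulting moment problems. The underlying question involves no symmetry.

\begin{question}\label{Q}
For which submodules $\M$ is $H^2(\D^2)/\M$ subnormal?
\end{question}

\section{Statements of the main results}

A \emph{M\"obius curve} is a nonempty set of the form
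\[
V=\{z\in\D^2:\alpha+\beta z_1+\gamma z_2+\delta z_1z_2=0\},\qquad \alpha\delta\ne\beta\gamma .
\]
The coordinate $z_1$ identifies it with the intersection of two discs on the Riemann sphere, namely $\D$ and $\{|\alpha+\beta z_1|<|\gamma+\delta z_1|\}$. Their inversive distance is
\[
J(V)=\frac{|\beta|^2+|\gamma|^2-|\alpha|^2-|\delta|^2}{2|\alpha\delta-\beta\gamma|}.
\]
One disc contains the other exactly when $J(V)\ge1$. If $J(V)=\cos\vartheta$ with $0<\vartheta<\pi$, the discs meet in a lens of interior angle $\pi-\vartheta$.

An \emph{exceptional curve} is the image, under an automorphism of $\D^2$, of
\begin{equation}\label{exc}
\{z\in\D^2:(1-bz_1)(1+z_2)^2=(1-az_1)(1-z_2)^2\},\quad -1\le a<b\le1.
\end{equation}
The main result answers Question~\ref{Q} completely.

\begin{theorem}\label{main}
Let $\M$ be a nonzero proper submodule of $H^2(\D^2)$. Then $H^2(\D^2)/\M$ is subnormal if and only if $\M=\M_V$, where $V$ is one of the following:
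\begin{enumerate}
\item[(i)] a point, or a disc $\{a\}\times\D$ or $\D\times\{a\}$ with $a\in\D$,
\item[(ii)] a M\"obius curve with $J(V)\in\{\cos(\pi/N):N=2,3,\ldots\}\cup[1,\infty)$,
\item[(iii)] an exceptional curve.
\end{enumerate}
\end{theorem}

Thus subnormality alone forces a submodule to be determined by an irreducible algebraic set. The examples of \cite[Theorem~2.1]{ABCS} are coordinate discs or have $J(V)\ge1$. The discrete series appears as soon as the diagonal is translated.

\begin{corollary}\label{lines}
Let $|c|<2$ and $V=\{z\in\D^2:z_1-z_2=c\}$. Then $H^2(\D^2)/\M_V$ is subnormal if and only if $c=0$ or $|c|=2\sin(\pi/2N)$ for an integer $N\ge2$.
\end{corollary}

The next consequence settles Salinas's question for the product of the Szeg\H o kernel with any of its pull-backs. Quotients attached to graphs were studied by Izuchi and Yang \cite{IY}.

\begin{corollary}\label{graphs}
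Let $\varphi:\D\to\D$ be holomorphic. Multiplication by $z$ is subnormal on the space with kernel
$(1-z\bar w)^{-1}(1-\varphi(z)\ov{\varphi(w)})^{-1}$
if and only if $\varphi$ is constant, or linear fractional, or, up to composition on both sides with automorphisms of $\D$,
\[
\varphi(z)=\frac{\sqrt{1-az}-\sqrt{1-bz}}{\sqrt{1-az}+\sqrt{1-bz}},\qquad -1\le a<b\le1.
\]
\end{corollary}

The paper is arranged as follows. Section~\ref{S3} shows that a subnormal quotient outside case (i) is a space $P^2(\mu)$ on the graph of a conformal map. In Section~\ref{S4} we enter this graph through a boundary arc and find a gap in $\supp\mu$, then another arc, then another gap, and so on. An infinite sequence of gaps gives $J(V)\ge1$, and a finite one gives the discrete series. Any overlap produces a linear relation between kernels, which forces an exceptional curve. Section~\ref{S5} constructs the measures summarized in Table~\ref{tab}. The appendix proves the regularity result needed to pass from one gap to the next.

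\begin{table}[htbp]
\centering\small
\begin{tabular}{|c|c|}
\hline
$V$ & carrier of $\mu$\\ \hline
$J(V)>1$ & infinitely many nested circles\\ \hline
$J(V)=1$ & a disc, or infinitely many tangent circles\\ \hline
$J(V)=\cos(\pi/N)$ & $N$ circular arcs with common endpoints\\ \hline
exceptional & a circle and a segment\\ \hline
\end{tabular}
\vskip.15cm
\caption{\label{tab}The measures of the subnormal quotients}
\end{table}

\section{Preparatory results}\label{S3}

We start with three elementary facts. The second is a variant of the classical continuation principle for positive kernels.

\begin{lemma}\label{elem}
\begin{enumerate}
\item[(i)] Let $\nu$ be a finite positive measure on $\C$, and let $p$ be nonconstant and holomorphic on a domain $D$. If $\int|\xi-p(s)|^{-2}d\nu(\xi)$ is locally bounded on $D$, then $\nu(p(D))=0$.
\item[(ii)] Let $s\mapsto\Xi_s$ be a holomorphic Hilbert space valued function on $|s-s_0|<r$. Suppose that $\inp{\Xi_s}{\Xi_t}=H(s,\bar t)+\ov{H(t,\bar s)}$, where $H(s,\bar t)$ is holomorphic in $(s,\bar t)$ for $|s-s_0|<r$, $|t-s_0|<R$, and $R>r$. Then $\Xi$ extends holomorphically to $|s-s_0|<\sqrt{rR}$.
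\item[(iii)] Let $x$ be holomorphic near the closed upper half-plane, with $|x|<1$ above $\R$ and $|x|=1$ on $\R$. If $x$ is injective on $\R$, it is a M\"obius map. If $x$ has period $\omega>0$ and is injective on $\R/\omega\mathbb Z$, it is a M\"obius function of $e^{2\pi is/\omega}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Integrate over a small disc $D'$ with respect to area. The integral of $|\xi-p(s)|^{-2}$ over $D'$ is infinite for $\xi\in p(D')$.

(ii) By the Cauchy estimates, the $k$th Taylor coefficient of $\Xi$ has squared norm $O((r'R')^{-k})$ for all $r'<r$ and $R'<R$.

(iii) In the first case $x$ is a Blaschke product times $e^{ias}$, $a\ge0$. In the second it is a finite Blaschke product in $e^{2\pi is/\omega}$. Its argument increases by at most $2\pi$ along $\R$, respectively along a period.
\end{proof}

Until the end of the proof of necessity, $\M$ is a nonzero proper submodule with subnormal quotient. The projection of $1$ onto $\Q$ is cyclic. We may therefore identify $\Q$ with $P^2(\mu)$, for a positive measure $\mu$ on $\ov\D^2$, so that $T_j$ is multiplication by the coordinate $u_j$. We write
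\[
\nu=(u_1)_*\mu,\qquad d\mu_1=(1-|u_1|^2)\,d\mu .
\]
Polynomials satisfy $\|f\|_{L^2(\mu)}\le\|f\|_{H^2}$. Hence $\mu|_{\T^2}\le m$, and both marginals of $\mu$ are dominated on $\T$ by arc length. In particular, for $h\in H^2(\D)$, the class of $h(z_j)$ is $h(u_j)$. A nonzero element of $\M$ is nonzero $m$-almost everywhere on $\T^2$, so $\mu(\T^2)=0$.

Compressing the corresponding identity on $H^2(\D^2)$ gives
\begin{equation}\label{defect}
I-T_1T_1^*-T_2T_2^*+T_1T_2T_1^*T_2^*=1\otimes1 .
\end{equation}
Since $1$ is cyclic, the pair $(T_1,T_2)$ is irreducible. In particular, $P^2(\mu)$ contains no nontrivial characteristic function. Below, $S$ is the shift on $H^2(\D)$.

\begin{lemma}\label{degenerate}
If $T_1$ or $T_2$ is an isometry or a scalar, then $\M$ is as in Theorem~\ref{main}\textup{(i)}.
\end{lemma}

\begin{proof}
Suppose that $T_1$ is such an operator. Then $\Q=H^2(\D)\otimes K$ or $\Q=\C k_a\otimes K$, where $K$ is $S^*$-invariant and the compression $S_K$ of $S$ is hyponormal. If $K=(\theta H^2(\D))^\perp$ with $\theta$ inner, the inequality $I-S_K^*S_K\le I-S_KS_K^*$ between rank one operators shows that $S^*\theta$ is a multiple of $1-\ov{\theta(0)}\theta$. Hence $\theta$ has degree one. So $K$ is $H^2(\D)$ or $\C k_b$ for some $b\in\D$.
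\end{proof}

From now on, neither $T_j$ is an isometry or a scalar. Let $V\subseteq\D^2$ be the common zero set of $\M$. We use the following part of Thomson's theorem \cite[Theorem~5.8]{T}. \emph{Let $\lambda$ be a compactly supported positive measure on $\C$ such that $P^2(\lambda)\ne L^2(\lambda)$ and $P^2(\lambda)$ contains no nontrivial characteristic function. Then the analytic bounded point evaluations form a simply connected domain, and an element of $P^2(\lambda)$ is determined by its values there.}

\begin{lemma}\label{structure}
There are nonconstant meromorphic functions $\phi,\psi$ on $\D$ with the following properties, where $\Omega_1=\{|\phi|<1\}$ and $\Omega_2=\{|\psi|<1\}$.
\begin{enumerate}
\item[(i)] For $\mu$-almost every $u$, we have $u_1=\psi(u_2)$ if $|u_2|<1$, and $u_2=\phi(u_1)$ if $|u_1|<1$.
\item[(ii)] For $t,t'\in\D$, the functions $b_t=k_t(u_2)/(\psi(t)^\dagger-u_1)$ satisfy
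\begin{equation}\label{star}
\inp{b_t}{b_{t'}}_{\mu_1}+\inp{k_t(u_2)}{k_{t'}(u_2)}_\mu=k_t(t').
\end{equation}
Moreover, $\nu$ vanishes on the open set $\{\psi(t)^\dagger:|\psi(t)|>1\}$.
\item[(iii)] If $z=(\psi(t),t)$ and $w=(\psi(t'),t')$ with $1<|z_1|,|w_1|<\infty$, then $\kappa_z\perp P^2(\mu)$ and $\inp{\kappa_z}{\kappa_w}_\mu=-\kappa_z(w)$.
\item[(iv)] The sets $\Omega_1,\Omega_2$ are simply connected domains, $\M=\M_V$, and
\[
V=\{(\xi,\phi(\xi)):\xi\in\Omega_1\}=\{(\psi(t),t):t\in\Omega_2\},\qquad \supp\mu\subseteq\ov V.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Each step also applies with the coordinates interchanged.

\emph{Step 1.} Define $E:H^2(\D)\to\Q$ by $Eh=h(u_2)$. Then $EE^*=I-T_1T_1^*$ and $ES=T_2E$. If $\ker E\ne0$, it contains an inner function $\theta$, and $u_2$ is almost everywhere a zero of $\theta$ in $\D$. Dividing $\theta$ by its full zero at $b$ shows that the characteristic function of $\{u_2=b\}$ belongs to $P^2(\mu)$. Then $T_2$ is a scalar, which was excluded. So $E$ is injective.

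Let $R:\Q\to L^2(\mu_1)$ be the natural map, so that $R^*R=I-T_1^*T_1\ne0$. The space $\mathcal N=\ker R$ is invariant under $T_1$ and $T_2$. Inside $H^2(\D^2)$ it equals $\{F\in\Q:z_1F\in\Q\}$. Hence it is also invariant under $T_2^*$, which commutes with $T_1$ on it.

\emph{Step 2.} Hyponormality gives $R^*R\le EE^*$. Also $T_1R^*RT_1^*\le EE^*$, since $T_1$ is a contraction. By Douglas's lemma \cite{Do}, there are contractions $A,B:H^2(\D)\to L^2(\mu_1)$ with
\[
R=AE^*,\qquad RT_1^*=BE^* .
\]
Thus $T_1EA^*=EB^*$, that is,
\begin{equation}\label{inM}
z_1(A^*g)(z_2)-(B^*g)(z_2)\in\M,\qquad g\in L^2(\mu_1).
\end{equation}
Multiply two such elements by an outer function of $z_2$ to make them bounded, and eliminate $z_1$. Injectivity of $E$ gives $(A^*g)(B^*g')=(A^*g')(B^*g)$. As $A\ne0$, there is a meromorphic $\psi$ with $B^*g=\psi A^*g$ for all $g$. Equivalently, $Bk_t=\ov{\psi(t)}Ak_t$ off the poles of $\psi$.

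If $\psi$ were a constant $a$, then $T_1=a$ on $\mathcal N^\perp\ne0$. So $\mathcal N$ would reduce the pair, and $T_1$ would be a scalar. Hence $\psi$ is nonconstant.

Apply $R$ to \eqref{defect} and cancel $E^*$, which has dense range. The resulting identity, evaluated at $k_t$, reads
\[
(1-\bar tu_2)(Ak_t-u_1Bk_t)=1 .
\]
Therefore $Bk_t=b_t$, and $Ak_t$, $Bk_t$ never vanish together. Now \eqref{inM} yields (i), and also $v_1=\psi(v_2)$ for $v\in V$. From $EE^*T_1=T_1R^*R=EB^*R$ we obtain
\begin{equation}\label{inter}
E^*T_1=B^*R .
\end{equation}
It follows that $(E^*E+B^*B)E^*=E^*$, so $E^*E+B^*B=I$. This is \eqref{star}. Lemma~\ref{elem}(i) gives the rest of (ii).

\emph{Step 3.} The space $\mathcal N\ominus T_1\mathcal N$ is $T_2$-invariant. Hence each $F$ in it satisfies $\int u_1^nu_2^j\bar u_2^k|F|^2d\mu=0$ for $n\ge1$ and $j,k\ge0$. The measure $|F|^2\mu$, which lives on $\T\times\D$, is therefore the product of arc length in $u_1$ with a measure in $u_2$. By (i), $F=0$. Since $T_1|_{\mathcal N}$ is a pure isometry, $\mathcal N=0$. As $R=AE^*$, the range of $E$ is dense.

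For $a\in\D$, write $\ker(T_1-a)^*=\C k_a\otimes K$ with $K$ invariant under $S^*$. If $g\in K$ and $g(0)=0$, then both $F=k_a\otimes S^*g$ and $z_2F$ lie in $\Q$. The preceding paragraph, applied to $T_2$, gives $g=0$. Hence $\dim K\le1$, and so
\begin{equation}\label{eigen}
\ker(T_1-a)^*\ \text{is zero or is spanned by }\kappa_{(a,b)}\text{ for some }(a,b)\in V.
\end{equation}

\emph{Step 4.} Let $z=(\psi(t),t)$ with $|z_1|\ne1,\infty$. By (ii), $\kappa_z$ is bounded on $\supp\mu$. Pairing \eqref{inter} with $k_t$ and simplifying gives
\[
\inp{(T_1-z_1)F}{\kappa_z}_\mu=0,\qquad F\in\Q .
\]
If $|z_1|>1$, this says that $\kappa_z\perp P^2(\mu)$. Now (iii) follows from \eqref{star} by integrating the identity
\[
k_t\ov{k_{t'}}+(1-|u_1|^2)b_t\ov{b_{t'}}
=\kappa_z\ov{k_{t'}}+k_t\ov{\kappa_w}-(1-\bar z_1w_1)\kappa_z\ov{\kappa_w},
\]
in which $k_t,k_{t'}$ are evaluated at $u_2$. If $|z_1|<1$, then \eqref{eigen} shows that $\kappa_z$ is almost everywhere a multiple of $\kappa_{(z_1,b)}$ with $(z_1,b)\in V$. Injectivity of $E$ gives $b=t$, so $z\in V$. This proves the formulas for $V$. By (i) and the open mapping theorem, $\supp\mu\subseteq\ov V$.

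Finally, Step 3 identifies $\Q$ with $P^2((u_2)_*\mu)$. By \eqref{eigen} for $T_2$, the set of bounded point evaluations of this space is $\Omega_2$, and they are analytic. Thomson's theorem shows that $\Omega_2$ is a simply connected domain and that the $\kappa_v$, $v\in V$, span $\Q$.
\end{proof}

In particular, $\psi:\Omega_2\to\Omega_1$ is conformal with inverse $\phi$. Put
$\mathcal L=\{t\in\D:|\psi(t)|=1\}$.

\begin{lemma}\label{boundary}
The map $\psi$ is injective on $\mathcal L$, and $\psi'\ne0$ there. Each point of $\psi(\mathcal L)$ has a neighbourhood $U$ such that $U\cap\D\subseteq\Omega_1$, $\phi$ extends holomorphically to $U$, and $\nu|_U$ is the measure $(1-|\phi(\xi)|^2)|d\xi|/2\pi$ on $U\cap\T$. Moreover, $\partial\Omega_1\cap\D$ is a union of analytic curves contained in $\supp\nu$.
\end{lemma}

\begin{proof}
The first assertion holds because $\psi$ is open, and injective on $\Omega_2$. A local inverse of $\psi$ extends $\phi$. By Lemma~\ref{structure}, $\nu(U\cap\D)=0$, and $u_2=\phi(u_1)$ almost everywhere on $\{u_1\in U\}$. For $\xi\in\Omega_1$, computing the norm of $\kappa_{(\xi,\phi(\xi))}\in\Q$ gives
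\[
\int\frac{1-|\xi|^2}{|1-\bar\xi u_1|^2}\,\frac{d\mu(u)}{|1-\ov{\phi(\xi)}u_2|^2}=\frac1{1-|\phi(\xi)|^2}.
\]
The first factor is the Poisson kernel. Taking weak limits as $|\xi|\to1$ within $U$ gives the density. The last assertion follows on interchanging the coordinates.
\end{proof}

The next lemma is the source of the exceptional curves.

\begin{lemma}\label{count}
Let $a_j,b_j,c_j$, $1\le j\le N$, be holomorphic functions on a disc, with $a_j,b_j$ nonconstant, $c_j\not\equiv0$, and $b_1,\ldots,b_N$ distinct. Assume that every polynomial vanishing on $V$ vanishes at $(a_j^\dagger,b_j^\dagger)$ for all $j$, and that
\begin{equation}\label{relation}
\sum_{j=1}^N\frac{c_j}{(v_1-a_j)(v_2-b_j)}\equiv0,\qquad v\in V .
\end{equation}
\begin{enumerate}
\item[(i)] Then $V$ lies on an irreducible algebraic curve $X$ with $X\ne X^\dagger$.
\item[(ii)] If $a_1\equiv a_2$, and no other two $a_j$ are identical, then $V$ is exceptional.
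\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since the $b_j$ are distinct, the left side of \eqref{relation} is a nonzero rational function of $v\in\C^2$. As $V$ is connected and smooth, it lies on an irreducible curve $X$. The relation holds on $X$, and $(a_j,b_j)\in X^\dagger$. Fix a generic value of the parameter. The lines $z_1=a_j$ and $z_2=b_j$ then meet $X$ transversally, at smooth points. If $(a_j,b_j)\in X$, the $j$th term has a double pole there and the other terms have at most simple poles. So $(a_j,b_j)\notin X$.

(ii) Put $\mathsf A=\{a_2,\ldots,a_N\}$ and $\mathsf B=\{b_1,\ldots,b_N\}$. Let $d$ and $d'$ be the numbers of points of $X$ on a generic line $z_1=a$ and $z_2=b$, respectively. All poles in \eqref{relation} must cancel. Hence:
\begin{itemize}
\item if $(a,b_j)\in X$, then $a\in\mathsf A\setminus\{a_j\}$;
\item if $(a_j,b)\in X$ and $j\ge3$, then $b\in\mathsf B$;
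\item if $(a_1,b)\in X$ and $b\notin\mathsf B$, then $c_1/(b-b_1)+c_2/(b-b_2)=0$, and this equation has at most one solution.
\end{itemize}
Counting $X\cap(\mathsf A\times\mathsf B)$ in two ways gives
\[
Nd'=(N-1)d-\varepsilon,\qquad\varepsilon\in\{0,1\},\qquad1\le d'\le N-2 .
\]
Reduction modulo $N-1$ yields $d'=N-2$. So $X$ contains all of $\mathsf A\times\mathsf B$ except the pairs $(a_j,b_j)$.

Suppose $N\ge4$. Consider the constructible set
\[
\mathcal E=\{(a,b)\notin X:(a',b),(a',b'),(a,b')\in X\text{ for some }a',b'\}.
\]
Its fibre over $b_1$ is $\{a_1\}$. As this holds for infinitely many values of $b_1$, the generic fibre is a single point. Also $\mathcal E$ contains infinitely many points of the irreducible curve $X^\dagger$, hence all but finitely many. This gives $d'=1$, a contradiction.

Thus $N=3$, $d'=1$ and $d=2$. So $\psi$ is rational of degree two, with $\psi(b_1)=\psi(b_2)=a_3$ and $\psi(b_3)=a_1$. The function $\widetilde\psi(t)=\psi(t^\dagger)^\dagger$ satisfies $\widetilde\psi(b_j)=a_j$. Hence $\psi$ and $\widetilde\psi$ have the same covering involution $\iota$, and $\widetilde\psi=\tau\circ\psi$ for a M\"obius map $\tau$ interchanging $a_1$ and $a_3$. In particular, $\iota$ commutes with $\dagger$, and $\tau$ has order two.

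Since $\psi$ is injective on $\Omega_2$, the involution $\iota$ interchanges $\D$ and its exterior. After an automorphism in $z_2$, we may assume that $\iota(t)=1/t$. Then $\psi=h(Y^2)$, where $Y=(1+t)/(1-t)$ and $h$ is a M\"obius map. The map $\tau$ is the product of the reflections in $\T$ and in $h(\R\cup\{\infty\})$, so these circles are orthogonal. After an automorphism in $z_1$, the map $h$ is real. As $\psi\circ\phi$ is the identity on $\D$, the critical values $h(0),h(\infty)$ lie outside $\D$. Therefore $X$ is given by
\[
Y^2=C\,\frac{1-az_1}{1-bz_1},\qquad a\ne b\text{ in }[-1,1],\quad C\in\R\setminus\{0\}.
\]
If $C<0$, then $\Omega_1=\D\setminus\R$ is disconnected. So $C>0$. Rescaling $Y$, and replacing it by $1/Y$ if necessary, we obtain \eqref{exc}.
\end{proof}

\section{Proofs of the main results}\label{S4}

If $\Omega_1=\Omega_2=\D$, then $V$ is the graph of an automorphism and $J(V)=1$. In proving necessity we may therefore assume that
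\[
\Omega_2\ne\D\quad\text{and}\quad V\text{ is not exceptional.}
\]
We use the notation
\[
L_n=\R+ni,\qquad S_n=\{n-1<\im s<n\},\qquad\Sigma_n=\{0<\im s<n\}.
\]
A property holds at \emph{generic} points of a line or a strip if it holds off a closed discrete subset of it.

\begin{lemma}\label{base}
There are a group $\Lambda$, equal to $\{0\}$ or to $\omega\mathbb Z$ with $\omega>0$, and a $\Lambda$-periodic function $y$, holomorphic near $\ov{S_0}$ and injective on $\ov{S_0}/\Lambda$, such that
\[
y(S_0)\subseteq\{t\in\D:|\psi(t)|>1\},\qquad y(L_0)\subseteq\mathcal L,\qquad y(L_{-1})\subseteq\T\setminus\ov{\Omega_2}.
\]
If $\Lambda\ne\{0\}$, then $\ov{\Omega_2}\subseteq\D$.
\end{lemma}

\begin{proof}
The set $\mathcal L$ is a nonempty closed analytic $1$-submanifold of $\D$. A component $\Gamma$ of it divides $\D$ into two domains, one of which contains $\Omega_2$. On the other, $O$, we have $|\psi|>1$. If $\Gamma$ is compact, the simply connected domain $\Omega_2$ lies inside it. Then $O$ is an annulus, and we take for $y$ its covering map.

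Otherwise $O$ is simply connected. Under a Riemann map onto $O$, the curve $\Gamma$ corresponds to an open boundary arc, and the modulus of the map tends to $1$ at all other boundary points. If these form a nondegenerate arc, we normalize the two arcs to be $L_0$ and $L_{-1}$ and use Schwarz reflection. If they form a single point, Lemma~\ref{elem}(iii) shows that $\psi(O)^\dagger=\D$. Then $\nu(\D)=0$ by Lemma~\ref{structure}(ii), and $T_1$ is an isometry, which was excluded.
\end{proof}

Put $x=\psi\circ y$ on $S_0\cup L_0$, and $\zeta=(x,y)$. We shall continue $x$ upwards with values in $\D$. Wherever this has been done we set $y=\phi\circ x$, and we always extend by the reflections
\begin{equation}\label{refl}
x(\bar s)=x(s)^\dagger,\qquad y(\bar s-2i)=y(s)^\dagger .
\end{equation}
The first of these already defines $x$ on $S_1$. Write $x_j(s)=x(s-2ji)$ and $y_j(s)=y(s-2ji)$. Wherever their ingredients are defined, introduce the meromorphic functions
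\[
W=\frac{x'\,(y-y_1)}{y_1'\,(x-x_1)},\qquad
\rho_0=\frac{x'}{2\pi i\,x}\Big(1-\frac y{y_1}\Big),\qquad
\rho_j(s)=W(s)\rho_{j-1}(s-2i),
\]
and $d_l=2\pi i\rho_{l-1}/(x'(y-y_1))$. Thus
\begin{equation}\label{dl}
d_1=-\frac1{xy_1},\qquad d_l(s)=\frac{2\pi i\,\rho_{l-2}(s-2i)}{y_1'(s)(x(s)-x_1(s))}\quad(l\ge2).
\end{equation}
If $x$ has been continued past a point of $L_k$, $k\ge1$, with value in $\D$ there, then
\begin{equation}\label{np}
x\not\equiv x_k,
\end{equation}
because $|x|<1<|x_k|$ at that point. Similarly $y\not\equiv y_1$, as one sees on $L_0$. So none of the functions above is identically $0$ or $\infty$. For $s\in S_l$, put
\[
e_s(u)=\frac1{(u_1-x(s))(u_2-y_1(s))},\qquad s^*=\bar s+2(l-1)i\in S_{l-1}.
\]

For $n\ge1$, let $(H_n)$ be the following statement.
\begin{enumerate}
\item[(a)] The function $x$ extends to a $\Lambda$-periodic holomorphic map $\Sigma_n\to\Omega_1$, injective modulo $\Lambda$.
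\item[(b)] For $0\le j<n$ and generic $s\in L_j$, we have $\rho_j(s)>0$, and near $\zeta(s)$ the measure $\mu$ is the image under $\zeta$ of the measure with density $\rho_j$ on a segment of $L_j$ around $s$.
\item[(c)] For $1\le l\le n$ and $s\in S_l$, we have $x(s)\notin\supp\nu$ unless $s$ is a pole of $d_l$. For generic $s,t\in S_l$, and $F$ holomorphic near $\ov\D^2$,
\begin{align}
\inp{e_s}{e_t}_{\mu+m}&=\ov{d_l(t)}\,e_s(\zeta(t^*))+d_l(s)\,\ov{e_t(\zeta(s^*))},\label{G}\\
\inp{e_s}{F}_\mu&=\begin{cases}0,&l=1,\\ d_l(s)\,\ov{F(\zeta(s^*))},&l\ge2.\end{cases}\label{P}
\end{align}
\end{enumerate}
The statement $(H_0)$ is void. By Lemma~\ref{base} and \eqref{refl}, $(H_n)$ implies that, modulo $\Lambda$,
\begin{equation}\label{inj}
x\text{ is injective on }|\im s|<n,\qquad y\text{ is injective on }-n-2<\im s<n .
\end{equation}
By Lemma~\ref{structure}(i), ``near $\zeta(s)$'' in (b) may be read either as ``for $u_1$ near $x(s)$'' or as ``for $u_2$ near $y(s)$''.

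For $v\in V$, consider the Cauchy transform
\[
C_v(\xi)=\int\frac{\ov{\kappa_v(u)}}{u_1-\xi}\,d\mu(u)-\frac1{v_1-\xi}.
\]
It is meromorphic off $\supp\nu$ and vanishes for $|\xi|>1$. Let $s$ cross $L_j$ upwards at a point as in (b). By Plemelj's formula, $C_v(x(s))$ then exceeds its continuation from below by
\[
2\pi i\,\rho_j(s)\,x'(s)^{-1}\,\ov{\kappa_v(\zeta(\bar s+2ji))}.
\]
Here $\zeta(\bar s+2ji)=(x_j(s)^\dagger,y_{j+1}(s)^\dagger)$, and every polynomial vanishing on $V$ vanishes at this point. So (b) and the first assertion of (c) give
\begin{equation}\label{C}
C_v(x(s))=\sum_{j=0}^{l-1}\frac{c_j(s)}{(v_1-x_j(s))(v_2-y_{j+1}(s))},\qquad
c_j=\frac{2\pi i\rho_jx_jy_{j+1}}{x'},
\end{equation}
for generic $s\in S_l$.

\begin{lemma}\label{overlap}
Assume $(H_n)$, $n\ge0$. Suppose that $x$ is continued across a point of $L_n$ and along a path in $S_{n+1}$, with values in $\D$ wherever $\im s>0$, and that \eqref{C} with $l=n+1$ holds generically along this continuation. Then the new values omit $x(\Sigma_n)$. If the continuation is single-valued on $S_{n+1}$, then $x(s)=x(s')$ with $s,s'\in S_{n+1}$ implies $s-s'\in\Lambda$.
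\end{lemma}

\begin{proof}
Otherwise, by the open mapping theorem, there are a small disc in $S_{n+1}$ and a nonconstant holomorphic map $s\mapsto s'$ of it into some $S_l$, $1\le l\le n+1$, with $x(s)=x(s')$ and $s-s'\notin\Lambda$. Subtracting the two expansions \eqref{C} gives a relation \eqref{relation} in which two terms share the value $x(s)$.

We check that there is no other identical coincidence. By \eqref{inj}, an identity $x_j(s)\equiv x_{j'}(s')$ or $y_j(s)\equiv y_{j'}(s')$ with $j,j'\ge1$ forces $s'\equiv s-2ki$ modulo $\Lambda$, with $1\le k\le n$. This contradicts \eqref{np}. So does an identity between $x(s)=x(s')$ and some $x_j(s)$ or $x_j(s')$ with $j\ge1$. The remaining coincidences, within one expansion, are excluded by \eqref{inj}. By Lemma~\ref{count}(ii), $V$ is exceptional, contrary to assumption.
\end{proof}

\begin{lemma}
The statement $(H_1)$ holds.
\end{lemma}

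\begin{proof}
By Lemma~\ref{structure}(ii), $x(S_1)$ misses $\supp\nu$. Since it is connected, Lemma~\ref{boundary} shows that it lies in $\Omega_1$. That lemma also gives (b), because $\rho_0=(1-|y|^2)|x'|/2\pi$ on $L_0$. For $s\in S_1$ we have $e_s=-d_1(s)\kappa_{\zeta(\bar s)}$. The points in Lemma~\ref{structure}(iii) also satisfy $\inp{\kappa_z}{\kappa_w}_m=-\kappa_z(w)$, and \eqref{G} and \eqref{P} follow. Injectivity is Lemma~\ref{overlap} with $n=0$.
\end{proof}

\begin{lemma}\label{top}
Assume $(H_n)$, $n\ge1$, and let $s_0\in L_n$ be generic. Then $x|_{S_n}$ is $C^\infty$ up to $L_n$ near $s_0$. If, in addition, $x(s_0)\in\Omega_1$ and $x'(s_0)\ne0$, then $x$ extends holomorphically across $s_0$, and \textup{(b)} holds at $s_0$ with $j=n$.
\end{lemma}

\begin{proof}
We apply Proposition~A of the appendix with $u=u_1$ and $p=x$, after translating $L_n$ to $\R$. Let $s,t\in S_n$ be near $s_0$, and put $h_s=(u_2-y_1(s))^{-1}$.

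Suppose first that $n=1$. Since $y_1(s_0)\notin\ov{\Omega_2}$, the function $s\mapsto h_s\in L^\infty(\mu)$ is holomorphic across $s_0$. We have $(u_1-x(s))e_s=h_s$, and \eqref{star} becomes
\[
\inp{e_s}{e_t}_{\mu_1}=\frac1{y_1(s)\ov{y_1(t)}-1}-\inp{h_s}{h_t}_\mu .
\]
So Proposition~A applies with $\sigma=\mu_1$, $\Psi=e$, $g=h$, and $|a|^2=(2\pi|y_1'|)^{-1}$ on $L_1$. Under the additional hypothesis we take $\mathsf g(\xi,s)=(\phi(\xi)-y_1(s))^{-1}$. The resulting density for $\mu$ on $L_1$ is
\[
\frac{|x'|^2|y-y_1|^2}{2\pi|y_1'|(1-|x|^2)}=W\ov{\rho_0}=\rho_1 .
\]
Here we used $x_1=x^\dagger$, $y_1'\ov{y_1}=i|y_1'|$ and $\ov{\rho_0(s)}=\rho_0(s-2i)$ on $L_1$.

Now let $n\ge2$ and $\sigma=\mu+m$. Put
\[
g_s=(u_1-x_1(s))h_s,\qquad \Psi_s=\frac{g_s}{u_1-x(s)}=w(s)e_s+h_s,\qquad w=x-x_1 .
\]
Where $u_2$ is near $y_1(s_0)$, the function $g_s$ is a difference quotient of $\psi$. Hence $s\mapsto g_s\in L^\infty(\sigma)$ is holomorphic across $s_0$.

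To compute $\inp{e_s}{h_t}_\mu$, fix $s$ and apply \eqref{P} to $F=(u_2-y(t'))^{-1}$ with $t'\in S_{-1}$. Move $t'$ up to $t-2i$, adding Plemelj's jumps at $L_0,\ldots,L_{n-3}$. As $\inp{e_s}{h_t}_m=0$, we get
\[
\inp{e_s}{h_t}_\sigma=d_n(s)\ov{h_t(\zeta(s^*))}+K(s,\bar t),\qquad
K(s,\bar t)=\sum_{j=0}^{n-3}\ov{\gamma_j(t)}\,e_s\big(\zeta(\bar t+2(j+1)i)\big),
\]
where $\gamma_j(t)=2\pi i\rho_j(t-2i)/y_1'(t)$. By \eqref{dl}, $wd_n=\gamma_{n-2}$. Combining this with \eqref{G}, we obtain
\[
\inp{\Psi_s}{\Psi_t}_\sigma=\inp{h_s}{h_t}_\sigma+H_0(s,\bar t)+\ov{H_0(t,\bar s)},
\]
where
\[
H_0(s,\bar t)=\frac{\ov{\gamma_{n-2}(t)}}{x(t^*)-x(s)}\cdot\frac{x(t^*)-x_1(s)}{y(t^*)-y_1(s)}+w(s)K(s,\bar t).
\]
The point $t^*$ is near $s_0-2i$, and the points occurring in $K$ are near $s_0-2ki$ with $2\le k\le n-1$. By \eqref{inj}, all denominators stay away from zero, apart from the removable singularity of the difference quotient. Hence, for generic $s_0$, we have $H_0(s,\bar t)=H(s,x(s),\bar t)$ with $H$ as in Proposition~A.

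By (b) at $s_0-2i$ and the residue theorem, $\inp{h_s}{h_t}_\sigma$ equals the singular term in \eqref{A} with $a(s)=\rho_{n-2}(s-2i)^{1/2}/y_1'(s)$, plus a kernel holomorphic across $s_0$ in $(s,\bar t)$. So Proposition~A applies. Under the additional hypothesis, $\mathsf g(\xi,s)=(\xi-x_1(s))/(\phi(\xi)-y_1(s))$ is holomorphic and zero-free near $(x(s_0),s_0)$. The resulting density on $L_n$ is
\[
|W(s)|^2\rho_{n-2}(s-2i)=W(s)\ov{\rho_{n-1}(s)}=W(s)\rho_{n-1}(s-2i)=\rho_n(s).
\]
The middle equality is reflection in $L_{n-1}$, on which $\rho_{n-1}$ is real.
\end{proof}

\begin{lemma}\label{step}
Assume $(H_n)$, $n\ge1$. If $x(s_0)\in\Omega_1$ at one of the generic points $s_0$ of Lemma~\ref{top}, then $(H_{n+1})$ holds.
\end{lemma}

\begin{proof}
Moving $s_0$ slightly, we may assume that $x'(s_0)\ne0$, so that Lemma~\ref{top} applies in full.

\emph{Crossing the line.} For $s,t$ just above $s_0$, the integral $\inp{e_s}{e_t}_{\mu+m}$ equals its continuation from below plus two jumps. By the residue theorem and the definition of $d_{n+1}$, the arc through $\zeta(s_0)$ contributes the right side of \eqref{G} with $l=n+1$. If $n\ge2$, the arc through $\zeta(s_0-2i)$ contributes, by \eqref{dl}, minus the right side of \eqref{G} with $l=n$. If $n=1$, the measure $m$ makes this contribution instead. Indeed,
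\[
\inp{e_s}{e_t}_m=\mp\big(1-x(s)\ov{x(t)}\big)^{-1}\big(1-y_1(s)\ov{y_1(t)}\big)^{-1}
\]
changes sign across $L_1$, and below $L_1$ it is half of \eqref{G}. Thus \eqref{G} holds with $l=n+1$ just above $s_0$. The same computation gives \eqref{P} and \eqref{C} there.

\emph{Filling the strip.} Put $c=1/d_{n+1}$ and $f_s=c(s)e_s\in L^2(\mu+m)$. Then
\begin{equation}\label{f}
(u_1-x(s))(u_2-y_1(s))f_s=c(s),\qquad \inp{f_s}{f_t}=H(s,\bar t)+\ov{H(t,\bar s)},
\end{equation}
where
\[
H(s,\bar t)=\frac{c(s)}{(x(t^*)-x(s))(y(t^*)-y_1(s))}.
\]
Suppose that $f$ has been continued along a chain of discs in $S_{n+1}$, ending in a disc $D$. The functions
\[
\int u_1^{j+1}(u_2-y_1(s))f_s\,dm=c(s)x(s)^j,\qquad j\ge0,
\]
continue with it and remain square summable in $j$. Hence $c$ and $x$ continue holomorphically, with $|x|<1$, and \eqref{f} persists. By Lemma~\ref{elem}(i), $x(s)\notin\supp\nu$ when $c(s)\ne0$. So \eqref{C} and \eqref{P} persist as well.

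By Lemma~\ref{overlap} and \eqref{inj}, $H(s,\bar t)$ is holomorphic for $s\in D$ and all $t\in S_{n+1}$. If $\ov D\subseteq S_{n+1}$, Lemma~\ref{elem}(ii) extends $f$ to a larger concentric disc. So every Taylor series of $f$ converges up to the boundary of the strip. By the monodromy theorem, $f$ and $x$ extend to all of $S_{n+1}$, and (c) holds for $l=n+1$.

\emph{Gluing.} So far $x|_{S_n}$ and $x|_{S_{n+1}}$ are known to match only near $s_0$. Let $s\in S_{n+1}$ tend vertically to a point of $L_n$, so that $s^*$ tends to that point from below. For almost every such point:
\begin{itemize}
\item $\|e_s\|_{\mu+m}\ge\frac12\|(u_2-y_1(s))^{-1}\|_{\mu+m}\to\infty$. This follows from (b) on $L_{n-2}$, or from the presence of $m$ if $n=1$.
\item $y(s^*)-y_1(s)$ stays away from $0$, by \eqref{inj}.
\item $d_{n+1}(s)$ stays bounded. Indeed, in \eqref{dl} the factor $\rho_{n-1}(s-2i)=\ov{\rho_{n-1}(s^*)}$ is bounded by Lemma~\ref{top}, and $x-x_1$ is a nonzero function of bounded type on $S_{n+1}$.
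\end{itemize}
Now \eqref{G} with $t=s$ forces $x(s^*)-x(s)\to0$. The two bounded holomorphic functions thus have the same boundary values almost everywhere on $L_n$. By Morera's theorem, $x$ is holomorphic on $\Sigma_{n+1}$, and hence also $\Lambda$-periodic there.

The open connected set $x(S_{n+1})$ meets $\Omega_1$, and it meets $\supp\nu$ in at most a countable set. By Lemma~\ref{boundary}, it lies in $\Omega_1$. The maximum principle for $x$ and $\phi\circ x$ then gives $x(L_n)\subseteq\Omega_1$. Finally, Lemma~\ref{overlap} gives (a), and Lemma~\ref{top} gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The quotients in (i) are clearly subnormal. Those in (ii) and (iii) are treated in Examples~\ref{ex1} and~\ref{ex2}. For necessity, we keep the assumptions made at the start of this section.

Suppose that $(H_n)$ holds for every $n$. Lemma~\ref{elem}(iii), applied to $x(s)$ and $y(s-i)$, shows that $\phi$ is a M\"obius map of $\D$ into $\D$. So $V$ is a M\"obius curve with $J(V)\ge1$.

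Otherwise, let $n$ be the largest integer for which $(H_n)$ holds. By Lemma~\ref{step},
\begin{equation}\label{out}
x(s)\notin\Omega_1\quad\text{for generic }s\in L_n .
\end{equation}
We claim that there is no segment $I\subseteq L_n$ on which $|x|=1$. Suppose there is. Then $x$ extends across $I$ by reflection, with $x_n=x$ near $I$, and $C_v(x(s))=0$ just above $I$. There are two cases.
\begin{itemize}
\item If $x(I)$ meets $\psi(\mathcal L)$, then by Lemma~\ref{boundary} the measure $\nu$ is there an arc measure with positive analytic density. Add its jump to \eqref{C} with $l=n$. We obtain a relation \eqref{relation} with the pairs $(x_j,y_{j+1})$, $0\le j\le n$. By \eqref{inj} and \eqref{np}, its only coincidence is $x_n=x_0$. By Lemma~\ref{count}(ii), $V$ is exceptional, a contradiction.
\item Otherwise $|y|\to1$ along $I$, since a cluster value $b\in\D$ would give $x=\psi(b)$ with $b\in\mathcal L$. By (c) and Lemma~\ref{structure}(i), $\nu$ vanishes near $x(s)$ for generic $s\in I$. So the sum \eqref{C} with $l=n$ is zero. The curve $X$ of Lemma~\ref{count}(i) contains the infinite set $\zeta(I)\subseteq\T^2$. Hence $X=X^\dagger$, a contradiction.
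\end{itemize}
This proves the claim.

Suppose that $y$ has a cluster value $b\in\D$ at a generic point $s\in L_n$. Then $x(s)=\psi(b)$, and $b\in\mathcal L$ by \eqref{out}. Lemma~\ref{boundary} and \eqref{out} give $|x|=1$ on a segment around $s$, contrary to the claim. Hence $|y|\to1$ at generic points of $L_n$, and in particular $\Lambda=\{0\}$. Being an injective inner function,
\begin{equation}\label{yconf}
y\text{ maps the strip }-1<\im s<n\text{ conformally onto }\D .
\end{equation}
Consequently $\zeta:\Sigma_n\to V$ is conformal.

By the claim, $|x|<1$ on a dense open subset of $L_n$, so $\Omega_1\ne\D$ by \eqref{out}. We may thus repeat the whole argument with the coordinates interchanged. Either $V$ is a M\"obius curve with $J(V)\ge1$, or we obtain a conformal map $\tilde\zeta:\Sigma_{\tilde n}\to V$ whose first coordinate extends to a conformal map of $-1<\im s<\tilde n$ onto $\D$.

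In the latter case, compare the boundary values of $|z_1|$. They show that $\tau=\tilde\zeta^{-1}\circ\zeta$ carries $L_0$ into the closure of $L_{\tilde n}$, and $L_n$ into the closure of $L_0$. Therefore $\tau(s)=c+\tilde ni-\tilde ns/n$ with $c\in\R$. By (b) and (c), the nonisolated points of $V\cap\supp\mu$ form the $n-1$ disjoint curves $\zeta(L_1),\ldots,\zeta(L_{n-1})$. Hence $\tilde n=n$, and $x$ extends to a conformal map of $\Sigma_{n+1}$ onto $\D$.

Together with \eqref{yconf}, this shows that $x$ and $y$ are M\"obius functions of $e^{\pi s/(n+1)}$. In this variable $V$ is a sector of angle $\pi-\pi/(n+1)$. So $V$ is a M\"obius curve with $J(V)=\cos(\pi/(n+1))$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{lines} and~\ref{graphs}]
The line $z_1-z_2=c$ has $J=1-|c|^2/2$, which gives the first corollary. The space in the second is the quotient by $\M_V$, where $V$ is the graph of $\varphi$. Here $T_2=\varphi(T_1)$ in the $H^\infty$ functional calculus, so the pair is subnormal exactly when $T_1$ is. It remains to select the graphs over $\D$ from Theorem~\ref{main}. The curve \eqref{exc} is the graph of the stated square root function. Its projection to the $z_2$-plane is a proper subset of $\D$, since $\psi(\D)$ is a slit sphere, so interchanging the coordinates gives no further graph.
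\end{proof}

\section{Examples illustrating the main results}\label{S5}

The examples below prove sufficiency in Theorem~\ref{main}. Multiplying a kernel by $g(s)\ov{g(t)}$, with $g$ holomorphic and zero-free, does not change the module, and we suppress such factors.

\begin{example}\label{ex1}
Let $V$ be as in Theorem~\ref{main}(ii). If $J(V)>1$, or if the two discs coincide, an automorphism moves $V$ to a line $z_2=az_1$. Subnormality is then \cite[Theorem~2.1 and Theorem~A]{ABCS}.

If the discs are nested and tangent, we may take them to be $\im s>0$ and $\im s>-1$. With $v=s-\bar t$, the kernel is
\[
\frac{-2}{v(v+2i)}=\int_0^\infty\frac{e^{i\xi v}}{\sum_{j\ge0}e^{-2j\xi}}\,d\xi .
\]
If $J(V)=\cos(\pi/N)$, a logarithm turns the discs into the strips $0<\im s<N$ and $-1<\im s<N-1$. The kernel on $\Sigma_{N-1}$ is then
\[
\frac{-\pi\sin(\pi/N)}{2N\sinh\frac{\pi v}{2N}\,\sinh\frac{\pi(v+2i)}{2N}}
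=\int_\R\frac{e^{i\xi v}}{\sum_{j=0}^{N-1}e^{-2j\xi}}\,d\xi .
\]
This identity follows by subtracting the values at $v$ and $v+2i$ of
\[
\mathrm{p.v.}\!\int_\R\frac{e^{i\xi v}}{1-e^{-2N\xi}}\,d\xi=\frac{\pi i}{2N}\coth\frac{\pi v}{2N},\qquad 0<\im v<2N .
\]
In both cases, Plancherel's theorem shows that the squared norm of the space is $\frac1{2\pi}\sum_j\int_{L_j}|F|^2$, with $j\ge0$ or $0\le j<N$, respectively. Multiplication by the two bounded coordinate functions is therefore a subnormal pair. \hfill$\diamondsuit$
\end{example}

\begin{example}\label{ex2}
Let $V$ be the curve \eqref{exc}, and put $Y(z)=\sqrt{(1-az)/(1-bz)}$ with $\re Y>0$. Then $V$ is the graph of $(Y-1)/(Y+1)$ over $\D$, and the kernel is
\[
K(z,w)=\frac1{(1-z\bar w)\big(Y(z)+\ov{Y(w)}\big)} .
\]
We show that $K$ is the reproducing kernel of $P^2(\lambda)$, where
\[
d\lambda=\frac{\re Y(u)}{\pi}\,|du|\ \text{ on }\T,\qquad
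d\lambda=\frac{\sqrt{(u-a)(b-u)}}{\pi(1-bu)}\,du\ \text{ on }(a,b).
\]
On $\T$ we have $\ov{Y(u)}=Y^*(u)$, where $Y^*(u)=\sqrt{(u-a)/(u-b)}$ is holomorphic off $[a,b]$ with positive real part. For a polynomial $F$ and $z\in\D\setminus[a,b]$,
\[
\int_\T F(u)K(z,u)\,d\lambda(u)=\frac1{2\pi i}\int_\T\frac{F(u)}{u-z}\cdot\frac{Y(u)+Y^*(u)}{Y(z)+Y^*(u)}\,du .
\]
Shrink the contour to $[a,b]$; the singularities at the endpoints are integrable. The pole at $z$ contributes $F(z)$. On the lower and upper sides of the cut, $Y^*=iq$ and $Y^*=-iq$, where $q=\sqrt{(u-a)/(b-u)}$. We have
\[
Y(z)^2+q^2=\frac{(b-a)(1-uz)}{(1-bz)(b-u)},\qquad
Y(z)^2-Y(u)^2=\frac{(b-a)(z-u)}{(1-bz)(1-bu)} .
\]
So the cut contributes
\[
\frac1\pi\int_a^b\frac{F(u)}{u-z}\cdot\frac{q\,(Y(z)-Y(u))}{Y(z)^2+q^2}\,du=-\int_{(a,b)}F(u)K(z,u)\,d\lambda(u).
\]
Hence $F(z)=\inp F{K(\cdot,z)}_\lambda$, and by continuity this holds for all $z\in\D$.

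Each $K(\cdot,z)$ lies in the disc algebra, hence in $P^2(\lambda)$. An element of $P^2(\lambda)$ orthogonal to all of them is a limit of polynomials tending to zero pointwise on $\D$. It therefore vanishes on $(a,b)$. It also vanishes on $\T$, because $\log\re Y$ is integrable there. Thus the quotient is $P^2(\lambda)$, and it is subnormal. \hfill$\diamondsuit$
\end{example}

Two problems are left open.
\begin{itemize}
\item Classify the subnormal quotients of $H^2(\D^d)$ by arbitrary submodules when $d\ge3$. Lemma~\ref{structure} uses the fact that the defect space of $T_1^*$ consists of functions of one variable.
\item Does every subnormal quotient of the Hardy module of the ball live on an affine slice? The argument above starts from a gap in $\supp\mu$, and the measure of a slice has no gap.
\end{itemize}

\section*{Appendix: Regularity of a free boundary}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

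The following result is in the spirit of Sakai's regularity theorem \cite{Sk}, and of the approach to it through positive kernels and hyponormal operators due to Gustafsson and Putinar \cite{GP}. Those works treat area measures, and their results are not used here.

Let $B$ be a disc centred on $\R$, with lower half $B^-$ and diameter $I=B\cap\R$.

\begin{propA}
Let $\sigma$ be a finite positive measure and $u\in L^\infty(\sigma)$. Let
\[
p:B^-\to\C,\quad a:B\to\C\setminus\{0\},\quad g:B\to L^\infty(\sigma),\quad\Psi:B^-\to L^2(\sigma)
\]
be holomorphic, with $p$ bounded. Assume that $(u-p(s))\Psi_s=g_s$ and
\begin{equation}\label{A}
\inp{\Psi_s}{\Psi_t}=\frac{2\pi a(s)\ov{a(t)}}{i(s-\bar t)}+H(s,p(s),\bar t)+\ov{H(t,p(t),\bar s)},
\end{equation}
where $H$ is holomorphic on $B\times U\times B$ for a neighbourhood $U$ of the closure of $p(B^-)$.
\begin{enumerate}
\item[(i)] Then $p$ is $C^\infty$ on $B^-\cup I$.
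\item[(ii)] Let $r_0\in I$ and $p'(r_0)\ne0$. Suppose that $g_s=\mathsf g(u,s)$ wherever $(u,s)$ is near $(p(r_0),r_0)$, with $\mathsf g$ holomorphic and zero-free. Then $p$ extends holomorphically across $r_0$. Near $p(r_0)$, the measure $u_*\sigma$ is the image under $p$ of the measure $|a(r)p'(r)/\mathsf g(p(r),r)|^2\,dr$ on an interval around $r_0$.
\end{enumerate}
\end{propA}

\begin{proof}
Dividing by $a$, we may assume that $a=1$. The singular term in \eqref{A} is then $\int_\R(r-s)^{-1}(r-\bar t)^{-1}dr$.

(i) Let $\Pi_\pm$ be the projections of $L^2(\R)$ onto the positive and negative frequencies. For $f\in L^2(I)$ with compact support, \eqref{A} shows that the norm limit
$\Psi[f]=\lim_{\eta\downarrow0}\int f(r)\Psi_{r-i\eta}\,dr$
exists, and that
\[
\inp{\Psi[f]}{\Psi[f_1]}=4\pi^2\inp{\Pi_+f}{f_1}+\mathcal E(f,f_1),\qquad
u\Psi[f]=\Psi[pf]+\int f(r)g_r\,dr .
\]
Here $\mathcal E$ is the form whose kernel consists of the last two terms of \eqref{A}.

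Take $f=\theta(r)e^{i\lambda r}$, with $\theta\in C_c^\infty(I)$ and $\lambda\to+\infty$. On $I$, the function $\bar p$ is the boundary value of a bounded holomorphic function in the upper half-disc. Hence $\Pi_-f$, $\Pi_-(\bar pf)$, $\int fg_r\,dr$ and $\int\bar pfg_r\,dr$ are $O(\lambda^{-\infty})$. Since multiplication by $u$ is normal,
\begin{align*}
0&\le\|\bar u\Psi[f]-\Psi[\bar pf]\|^2
=\|u\Psi[f]\|^2-2\re\inp{\Psi[f]}{u\Psi[\bar pf]}+\|\Psi[\bar pf]\|^2\\
&=-4\pi^2\|\Pi_-(pf)\|^2+\mathcal R(\lambda)+O(\lambda^{-\infty}),
\end{align*}
where $\mathcal R(\lambda)=\mathcal E(pf,pf)-2\re\mathcal E(f,|p|^2f)+\mathcal E(\bar pf,\bar pf)$. That is,
\begin{equation}\label{gain}
\int_{-\infty}^{-\lambda}|\widehat{\theta p}(\xi)|^2\,d\xi\le C|\mathcal R(\lambda)|+O(\lambda^{-\infty}).
\end{equation}
We can write
\[
\mathcal R(\lambda)=\iint e^{i\lambda(r-r')}\,\Phi(r,p(r),r',p(r'))\,dr\,dr',\qquad\Phi\in C_c^\infty\big((I\times\C)^2\big).
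\]
For any fixed $k$, a Fourier expansion gives $\Phi=\sum c_j\Phi_j\otimes\ov{\Phi_j'}$, with $\sum|c_j|<\infty$, and with $\Phi_j,\Phi_j'$ bounded in $C^k$ and supported in a fixed compact subset of $I\times\C$.

Suppose that $p$ lies in the Sobolev space $H^\alpha_{\rm loc}(I)$ for some $\alpha\ge0$. Composition with smooth maps preserves $H^\alpha_{\rm loc}\cap L^\infty$, with bounds involving finitely many derivatives (see \cite[Section~2.8]{BCD}). So the functions $\Phi_j(r,p(r))$ and $\Phi'_j(r,p(r))$ are bounded in $H^\alpha(\R)$. By the Cauchy--Schwarz inequality, $\int_1^\infty\lambda^{2\alpha}|\mathcal R(\lambda)|\,d\lambda<\infty$. Now integrate \eqref{gain} against $\lambda^{2\alpha}d\lambda$. Since $\widehat{\theta p}$ decays rapidly at $+\infty$, we get $p\in H^{\alpha+1/2}_{\rm loc}(I)$. Iterating from $\alpha=0$ proves (i).

(ii) Shrink $B$ around $r_0$ so that $p$ extends to a diffeomorphism of a neighbourhood of $\ov B$, and so that the hypothesis on $g$ holds on $p(B)\times B$. By Lemma~\ref{elem}(i), $u_*\sigma$ vanishes on $p(B^-)$. For $\chi\in C_c(I)$, the functions
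\[
\frac\eta\pi\int\chi(r)\,|\Psi_{r-i\eta}|^2\,dr
\]
are therefore bounded in $L^\infty(\sigma)$, by comparison with the Poisson kernel. As $\eta\downarrow0$, they tend to $\chi(r)|\mathsf g(p(r),r)/p'(r)|^2$ where $u=p(r)$ with $r\in I$, and to $0$ elsewhere. By \eqref{A}, their integrals tend to $\int\chi\,dr$. This gives the stated density on $p(I)$.

Let $B_1$ be a smaller disc centred at $r_0$, with diameter $I_1$. Let $\sigma'$ be the restriction of $\sigma$ to $\{u\notin p(I_1)\}$. The function
\[
\ell(r,s)=\frac{p'(r)\,\mathsf g(p(r),s)}{\mathsf g(p(r),r)\,(p(r)-p(s))}-\frac1{r-s}
\]
is holomorphic on $B^-\times B^-$, and continuous in $r$ up to $I$. The contribution of $\sigma-\sigma'$ to $\inp{\Psi_s}{\Psi_t}$ is
\[
\int_{I_1}\Big(\frac1{r-s}+\ell(r,s)\Big)\ov{\Big(\frac1{r-t}+\ell(r,t)\Big)}\,dr .
\]
The product of the two Cauchy kernels gives the singular term of \eqref{A}, up to a function holomorphic for $(s,\bar t)\in B_1\times B_1$. In the cross term $\int_{I_1}\ell(r,s)(r-\bar t)^{-1}dr$, deform $I_1$ to the lower semicircle. This shows that the cross term is holomorphic for $(s,\bar t)\in B_1^-\times B_1$. Consequently
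\[
\Xi_s=\big(\Psi_s,\ \ell(\cdot,s)\big)\in L^2(\sigma')\oplus L^2(I_1)
\]
satisfies $\inp{\Xi_s}{\Xi_t}=H_1(s,\bar t)+\ov{H_1(t,\bar s)}$, with $H_1$ holomorphic on $B_1^-\times B_1$.

Apply Lemma~\ref{elem}(ii) at $r_0-i\eta$, with $r=\eta$ small and $R$ fixed. It follows that $s\mapsto\Psi_s\in L^2(\sigma')$ extends holomorphically across $r_0$. This function is not zero, because $\sigma'$ charges $\{u\in p(I\setminus I_1)\}$. The relation $p(s)\Psi_s=u\Psi_s-g_s$ now extends $p$ meromorphically, and hence holomorphically, across $r_0$. Finally, Lemma~\ref{elem}(i) shows that $u_*\sigma'$ vanishes near $p(r_0)$.
\end{proof}

\end{document}
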